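\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\GT}{\mathcal{GT}}
\newcommand{\Mbar}{\overline M}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}

\title{Geometric torifications of the moduli operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the moduli spaces $\Mbar_{0,n+1}$, and more generally the spaces
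$T_{d,n}$ of Chen, Gibney and Krashen, are disjoint unions of affine spaces over $\Z$.
From this we obtain decompositions into split tori for which all the operad
compositions are torified morphisms. Thus the constructible torifications in the
theorem of Manin and Marcolli can be replaced by geometric ones. We then show that
the two natural further requirements cannot be met. A normal complete variety with an
affine torification is toric, which excludes $\Mbar_{0,n+1}$ for $n\geq 4$, and for
$n\geq 3$ no torification of $T_{d,n}$ makes the action of $S_n$ torified.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and summary}

In the approach to $\F_1$-geometry of L\'opez Pe\~na and Lorscheid \cite{LL}, a
variety over $\Z$ descends to $\F_1$ by means of a \emph{torification}, that is, a
decomposition into locally closed split tori. Manin asked in \cite[Sec.~4]{Man} whether
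the genus zero moduli operad $\{\Mbar_{0,n+1}\}$ descends to $\F_1$. The boundary
stratification does not give a torification, since already $M_{0,4}$ has negative Euler
characteristic.

Manin and Marcolli \cite{MM} answered the question by weakening the descent data.
Their \emph{constructible torifications} allow complements of tori in other tori, and
impose positivity only on the class of the whole space in the Grothendieck ring. They
proved that $\Mbar_{0,n+1}$ and its generalizations $T_{d,n}$ from \cite{CGK} have
such structures, and that the operad compositions are strong morphisms for them
\cite[Theorems 6.1, 6.3, 7.1 and 7.4]{MM}.

We prove that complements are not needed. \emph{For every $d\geq1$, the spaces
$T_{d,n}$ have geometric torifications over $\Z$ such that each operad composition maps
every torus isomorphically onto a torus} (Theorem \ref{main}). The case $d=1$ is the
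operad $\{\Mbar_{0,n+1}\}$. The torifications come from decompositions of the
$T_{d,n}$ into affine spaces.

The strongest form of descent, formulated at the beginning of \cite[Sec.~7]{MM}, asks
for two more things: the torifications should be affine, and the symmetric groups should
act by torified morphisms. We show that each of the two is impossible by itself. The
space $T_{d,n}$ has an affine torification only when it is a point or a projective space
(Theorem \ref{noaffine}), and $S_n$ can act by torified morphisms only when $n\leq 2$
(Theorem \ref{nosym}). For $d=1$ we also show that neither the forgetful morphisms nor
the full collection of boundary embeddings can be torified, although these are strong
morphisms in the constructible setting of \cite{MM}.

The other work closest to ours is that of Bejleri and Marcolli \cite{BM}, which precedes
\cite{MM}. Its arXiv version asserts, on the basis of a blowup formula, that
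$\Mbar_{0,n}$ and $T_{d,n}$ are $\F_1$-varieties in the sense of affine torifications.
As explained in \cite[Sec.~4.2]{MM}, the blowup construction requires a complemented
center, and \cite{MM} states only the constructible result. Theorem \ref{noaffine} shows
that the affine assertion is incorrect, and our construction does not use the blowup
formula. A cellular structure on $\Mbar_{0,n}$ in a weaker sense, with cohomologically
trivial cells in place of affine spaces, is studied in \cite{Hen}. Bases of
$H_*(\Mbar_{0,n+1})$ indexed by labelled trees are given in \cite{DK}, \cite{Do}. Our
cells are indexed by a different family of trees.

In Section \ref{torSec} we recall torifications and fix notation for trees and moduli
spaces.

In Section \ref{cellSec} we treat $\Mbar_{0,n+1}$. We first construct an open subset
isomorphic to $\A^{n-2}$. We then show that products of such sets, placed in suitable
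boundary strata, cover the moduli space exactly once. The main point is the order in
which the branches at a vertex are listed: each vertex receives the \emph{second
smallest} of the labels of its children.

In Section \ref{TdnSec} we pass to $T_{d,n}$, using the Bia{\l}ynicki-Birula
decomposition. The same argument decomposes the Fulton--MacPherson spaces $\bP^d[n]$.

In Section \ref{opSec} we construct the torifications and prove their compatibility with
the operad structure.

In Section \ref{obsSec} we prove the negative results. The one on affine torifications
follows from a general fact: a normal complete variety with an affine torification is toric.

\section{Torifications and moduli spaces}\label{torSec}

\subsection{Torified varieties}

A \emph{decomposition} of a scheme $X$ of finite type over $\Z$ is a finite family of
locally closed subschemes whose underlying sets partition $X$. It induces a partition of
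$X(K)$ for every field $K$. No condition is imposed on the closures of the pieces.

\begin{definition}[\cite{LL}]
A \emph{geometric torification} of $X$ is a decomposition together with an isomorphism
of each piece with a split torus $\Gm^r$ over $\Z$, where $r\geq0$. It is \emph{affine}
if $X$ is covered by affine open sets that are unions of pieces. A morphism between
torified schemes is \emph{torified}, or \emph{strong}, if it maps each torus of the
source into a torus of the target by a group homomorphism.
\end{definition}

A product of torified schemes has the product torification. As in \cite{MM}, we write
$\GT^s$ for the category of torified varieties and strong morphisms. The larger category
$\GT^o$ of \emph{ordinary} morphisms is generated by the strong morphisms and the
isomorphisms of the underlying varieties.

\subsection{Trees}

Let $S$ be a nonempty finite set. A \emph{tree} on $S$ is a family $t$ of subsets of $S$,
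each with at least two elements, such that any two are disjoint or nested, and such that
$S\in t$ if $|S|\geq2$. The members of $t$ are its \emph{vertices}, and $S$ is the
\emph{root}. The one-element subsets of $S$ are the \emph{leaves}. The \emph{children} of
a vertex $v$ are the maximal vertices or leaves properly contained in $v$. They form a
partition $\ch(v)$ of $v$ into $k_v\geq 2$ parts. If $A$ is a vertex or a leaf, then
$t|_A$ is the tree on $A$ formed by the vertices contained in $A$. We write
$[n]=\{1,\ldots,n\}$ and $[i,j]=\{i,\ldots,j\}$.

\subsection{The moduli spaces $T_{d,n}$}

Let $V=\A^d_\Z$ and $V_S=V^S/V$. For $|S|\geq2$, let $TH_{d,S}\subset\bP(V_S)$ be the
space of configurations of distinct points of $V$, indexed by $S$, up to translation and
homothety. The space $T_{d,S}$ is the closure of $TH_{d,S}$ in
\begin{equation}\label{screens}
\prod_{A\subseteq S,\ |A|\geq2}\bP(V_A).
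\end{equation}
For $|S|=1$ it is $\Spec\Z$. We write $T_{d,n}=T_{d,[n]}$.

We use the following standard facts \cite{CGK}, \cite{DP}, \cite{FM}, \cite{Kn}. The first
three references work over a field. Their constructions depend only on the intersection
pattern of the diagonals, which is the same in all characteristics, and, as in \cite{MM},
we use them over $\Z$.

\begin{itemize}
\item[(T1)] $T_{d,S}$ is smooth and projective over $\Z$. The complement of $TH_{d,S}$ is a
divisor with simple normal crossings relative to $\Z$. Its components $D_A$ are indexed by
the subsets $A\subsetneq S$ with $|A|\geq2$. The birational projection
$\beta:T_{d,S}\to\bP(V_S)$ maps $D_A$ onto the diagonal where the points indexed by $A$
coincide. For a point $x$, the sets $A$ with $x\in D_A$ form, together with $S$, a tree,
called the \emph{tree of $x$}.

\item[(T2)] For a tree $g$, let $D_g$ be the intersection of the $D_A$ with $A\in g$,
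$A\neq S$. There is a canonical isomorphism
$$ D_g\simeq\prod_{v\in g}T_{d,\ch(v)}. $$
The tree of a point $(x_v)\in D_g$ consists of the sets $\bigcup_{c\in A}c$, where $A$ is a
vertex of the tree of some $x_v$. In particular, the points with tree $g$ form
$\prod_{v}TH_{d,\ch(v)}$. These isomorphisms are associative. They are equivariant for
${\rm GL}(V)$, and compatible with the closed embeddings $T_{1,S}\hookrightarrow T_{d,S}$
induced by the coordinate axes of $V$.

\item[(T3)] $T_{1,n}=\Mbar_{0,n+1}$, with marked points $p_0,p_1,\ldots,p_n$. The vertices of the
tree of a point correspond to the components of the stable curve, the root being the
component through $p_0$. The forgetful morphism $T_{1,n+1}\to T_{1,n}$ is the universal curve.
\end{itemize}

The operad compositions
\begin{equation}\label{compose}
T_{d,k}\times T_{d,n_1}\times\cdots\times T_{d,n_k}\longrightarrow T_{d,n},
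\qquad n=n_1+\cdots+n_k,\quad n_i\geq 1,
\end{equation}
are the inclusions of the strata $D_g$ obtained by cutting $[n]$ into consecutive blocks of
sizes $n_1,\ldots,n_k$. The divisors that occur in them are therefore of a special kind.

\begin{definition}\label{adapted}
Let $S$ be totally ordered. A boundary divisor $D_I\subset T_{d,S}$ is \emph{planar} if $I$ is
an interval of $S$. A \emph{cell} is a locally closed subscheme isomorphic to an affine space
over $\Z$. A cell $C$ is \emph{adapted} if it has coordinates such that, for every planar
divisor $D_I$, the set $D_I\cap C$ is empty, or all of $C$, or a coordinate hyperplane.
\end{definition}

\section{Cell decomposition of $\Mbar_{0,n+1}$}\label{cellSec}

\subsection{The big cell}

We call a subset $A$ of a totally ordered finite set \emph{admissible} if $|A|\geq2$ and
$A\smallsetminus\{\min A\}$ is a final segment of that set. Thus the admissible subsets of
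$[k]$ are
$$ \{a\}\cup[j,k],\qquad 1\leq a<j\leq k. $$
They all contain $k$, and $[k]$ is one of them. For $k\geq2$, let $B_k\subset T_{1,k}$ be the
open set of points whose tree has only admissible vertices.

\begin{lemma}\label{bigcell}
There is an isomorphism $B_k\simeq\Spec\Z[u_3,\ldots,u_k]$ under which
$D_{[j-1,k]}\cap B_k$ is the hyperplane $u_j=0$, for $3\leq j\leq k$.
\end{lemma}

\begin{proof}
We have $B_2=\Spec\Z$, and we argue by induction, using the universal curve
$\pi:T_{1,k+1}\to T_{1,k}$ and its sections $\sigma_0,\ldots,\sigma_k$.

Let $y$ be a geometric point of $T_{1,k}$, with curve $Y=\pi^{-1}(y)$. For a vertex $A$ of the
tree of $y$, let $Y_A$ be the corresponding component, and let $Y_{\leq A}$ be the union of the
$Y_{A'}$ with $A'\subseteq A$. Let $q_A\in Y_A$ be the node leading towards the root, or the point
$p_0$ if $A=[k]$. For $x\in Y$, the tree of $x\in T_{1,k+1}$ has the following vertices:
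\begin{itemize}
\item $A\cup\{k+1\}$, for each $A$ such that $x\in Y_{\leq A}$;
\item $A$, for each $A$ such that $x\notin Y_{\leq A}\smallsetminus\{q_A\}$;
\item $\{a,k+1\}$, if $x=p_a$ with $1\leq a\leq k$.
\end{itemize}
A set of the first kind is admissible in $[k+1]$ exactly when $A$ is admissible in $[k]$. Sets of
the second kind are never admissible in $[k+1]$, and sets of the third kind always are. Hence
$x\in B_{k+1}$ if and only if $y\in B_k$ and $x\in Y_{\leq A}\smallsetminus\{q_A\}$ for every $A$.
For $y\in B_k$ all the vertices contain $k$, so they form a chain. If $A_0$ is the smallest one,
the fiber of $B_{k+1}$ over $y$ is therefore $Y_{A_0}\smallsetminus\{q_{A_0}\}\simeq\A^1$, and
it contains $p_k$.

On $\pi^{-1}(B_k)$, the line bundle $\cO(\sigma_k)$ has degree $1$ on $Y_{A_0}$ and degree $0$ on
the other components of each fiber. On each fiber it is thus globally generated, with $h^0=2$ and
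$h^1=0$. By cohomology and base change, it defines a morphism $\rho:\pi^{-1}(B_k)\to P$ to a
$\bP^1$-bundle over $B_k$. On a fiber, $\rho$ maps $Y_{A_0}$ isomorphically, and sends $q_{A_0}$
and all the other components to $\rho(p_0)$. So $\rho$ restricts to a morphism
$B_{k+1}\to P\smallsetminus\rho\sigma_0$ of smooth $B_k$-schemes that is an isomorphism on
fibers, hence an isomorphism.

The target is the total space of a line bundle on $B_k$, with zero section $\rho\sigma_k$. This
line bundle is trivial, because $B_k\simeq\A^{k-2}_\Z$. We obtain a coordinate $u_{k+1}$ that
vanishes exactly along $\sigma_k=D_{\{k,k+1\}}$. Finally, for $x\in B_{k+1}$ and $3\leq j\leq k$,
the list above shows that $x\in D_{[j-1,k+1]}$ if and only if $\pi(x)\in D_{[j-1,k]}$.
\end{proof}

\subsection{Reduced trees}

For the rest of this section $S$ is totally ordered.

\begin{definition}\label{reduced}
Let $g$ be a tree on $S$. The \emph{label} of a leaf $\{s\}$ is $s$. The label $\lambda(v)$ of a
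vertex $v$ is defined recursively as the second smallest of the labels of its children. We order
$\ch(v)$ by labels. The tree $g$ is \emph{reduced} if the last child of every vertex is a leaf.
\end{definition}

By induction $\lambda(v)\in v$, so the children of a vertex do have distinct labels. The label of
$v$ depends only on $g|_v$. The empty tree on a one-element set is reduced.

For a reduced tree $g$, the orders on the sets $\ch(v)$ identify $D_g$ with
$\prod_{v}T_{1,k_v}$, and we set
\begin{equation}\label{Cg}
C_g=\prod_{v\in g}B_{k_v}\subset D_g\subset T_{1,S}.
\end{equation}
We say that a tree $t$ \emph{belongs to} $g$ if $t\supseteq g$ and every vertex of $t$ that is not
in $g$ is the union of an admissible set of children of some vertex of $g$. By (T2), a point lies
in $C_g$ if and only if its tree belongs to $g$.

\begin{proposition}\label{unique}
Every tree on $S$ belongs to exactly one reduced tree.
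\end{proposition}

\begin{proof}
We use induction on $|S|$, the case $|S|=1$ being trivial. Let $t$ be a tree on $S$, and let
$S_1,\ldots,S_r$ be the children of its root. By induction, $t|_{S_i}$ belongs to a unique reduced
tree $g_i$. Number the $S_i$ so that their labels, computed in the trees $g_i$, are increasing.
Let $g'=\{S\}\cup g_1\cup\cdots\cup g_r$, and put
$$ R(t)=\begin{cases} g' & \text{if $S_r$ is a leaf,}\\
g'\smallsetminus\{S_r\} & \text{otherwise.}\end{cases} $$
The vertices of $R(t)$ other than the root have the same children and labels as in the $g_i$.

\smallskip

\emph{Existence.} If $S_r$ is a leaf, then $R(t)$ is reduced and $t$ belongs to it. Otherwise, let
$H_1<\cdots<H_m$ be the children of $S_r$ in $g_r$. The children of the root of $R(t)$ are
$S_1,\ldots,S_{r-1},H_1,\ldots,H_m$. The label of $H_2$ is the label of $S_r$ in $g_r$, so it exceeds
the labels of $S_1,\ldots,S_{r-1}$. Hence $H_2,\ldots,H_m$ are the last $m-1$ children of the root.

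It follows that the last child of the root is the leaf $H_m$, so $R(t)$ is reduced. It also follows
that every admissible subset of $\{H_1,\ldots,H_m\}$, including this set itself, is admissible
among the children of the root. This covers $S_r$ and the vertices of $t$ that are unions of
children of $S_r$ in $g_r$. For all other vertices the required condition is inherited from the
$g_i$. Thus $t$ belongs to $R(t)$.

\smallskip

\emph{Uniqueness.} Suppose that $t$ belongs to a reduced tree $g$, and let $c_1<\cdots<c_k$ be the
children of the root of $g$. Each $t|_{c_i}$ belongs to the reduced tree $g|_{c_i}$. If the $c_i$
are also the children of the root of $t$, then the trees $g_i$ are the $g|_{c_i}$. Since $c_k$ is a
leaf, $R(t)=g$.

Otherwise, some vertices $A\neq S$ of $t$ are unions of admissible sets of the $c_i$. They all
contain $c_k$, so there is a largest one,
$$ A=c_a\cup c_j\cup c_{j+1}\cup\cdots\cup c_k,\qquad a<j. $$
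The children of the root of $t$ are $A$ and the $c_i$ with $i<j$, $i\neq a$. Let $h$ be the tree on
$A$ formed by $A$ and the vertices of $g$ contained in $A$. Its root has children
$c_a<c_j<\cdots<c_k$. So $h$ is reduced, and the label of $A$ in $h$ is $\lambda(c_j)$.

An admissible subset of $\{c_1,\ldots,c_k\}$ that is contained in $\{c_a,c_j,\ldots,c_k\}$ is
admissible in the latter set. Hence $t|_A$ belongs to $h$. The trees $g_i$ in the construction of
$R(t)$ are therefore $h$ and the $g|_{c_i}$ with $i<j$, $i\neq a$. Among their roots, $A$ has the
largest label, and it is not a leaf. The construction deletes it, and we get $R(t)=g$.
\end{proof}

\subsection{The cells of $\Mbar_{0,n+1}$}

\begin{theorem}\label{cellsM}
The subschemes $C_g$, with $g$ a reduced tree on $[n]$, form a decomposition of
$T_{1,n}=\Mbar_{0,n+1}$ into adapted cells. The cell $C_g$ is isomorphic to $\A_\Z^{n-1-|g|}$.
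\end{theorem}

\begin{proof}
The $C_g$ are locally closed, and they partition $T_{1,n}$ by Proposition \ref{unique}. By Lemma
\ref{bigcell}, $C_g$ is an affine space of dimension $\sum_v(k_v-2)=n-1-|g|$. We give it the
coordinates $u_j$ of the factors $B_{k_v}$.

Let $D_I$ be a planar divisor that meets $C_g$ without containing it. Then $I\notin g$, and there is
a vertex $v\in g$, with children $c_1<\cdots<c_k$, such that
$I=c_a\cup c_j\cup\cdots\cup c_k$ for some $a<j$. The interval $I$ contains $\lambda(c_a)$ and
$\lambda(c_k)$. Hence it contains $\lambda(c_i)\in c_i$ for all $a\leq i\leq k$, which forces
$a=j-1$. By (T2) and Lemma \ref{bigcell}, $D_I\cap C_g$ is the hyperplane where the coordinate
$u_j$ of the factor $B_{k_v}$ vanishes.
\end{proof}

In particular, the Betti number $b_{2i}(\Mbar_{0,n+1})$ is the number of reduced trees on $[n]$ with
$n-1-i$ vertices.

\begin{example}\label{M05}
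We write $C_A$ for the cell of the tree $\{A,[n]\}$, and omit braces and commas. For $n=4$ there
are seven reduced trees. They give the big cell $B_4\simeq\A^2$, the five affine lines
$C_{12}$, $C_{13}$, $C_{23}$, $C_{123}$, $C_{124}$, and the point $D_{12}\cap D_{123}$.
\end{example}

\begin{remark}
These cells do not in general come from a filtration by closed subsets. For $n=6$, the closure of
each of the cells $C_{34}$, $C_{1256}$, $C_{15}$, $C_{346}$ meets the next one, in cyclic order. No
filtration is required in a torification.
\end{remark}

\section{Cell decomposition of $T_{d,n}$}\label{TdnSec}

\subsection{Attractors}

We use the Bia{\l}ynicki-Birula decomposition \cite{BB} over $\Z$; for its validity over a base
scheme see \cite{Hes} and \cite[Theorem A]{Ri}. Let $X\subset\bP^N_\Z$ be a closed subscheme, smooth
over $\Z$ and stable under a linear action of $\Gm$. The statement is as follows.

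\begin{itemize}
\item[(BB)] The fixed subscheme $X^0$ is smooth over $\Z$. For each connected component $F$ of $X^0$,
the points $x$ with $\lim_{z\to0}z\cdot x\in F$ form a locally closed subscheme $F^+$, and the $F^+$
decompose $X$. The limit morphism $F^+\to F$ is smooth and affine. It is the relative spectrum of a
graded algebra $\cR=\bigoplus_{m\geq0}\cR_m$ with $\cR_0=\cO_F$. The conormal bundle
$\cR_+/\cR_+^2$ of $F$ in $F^+$ is identified, by restriction, with the part of
$\Omega_{X/\Z}|_F$ of positive degree.
\end{itemize}

We also use the Quillen--Suslin theorem, in the form that finitely generated projective modules over
$\Z[u_1,\ldots,u_m]$ are free \cite{Qu}. For a cell $C\subset F$, let $C^+$ be its inverse image in $F^+$.

\begin{lemma}\label{attract}
Let $C=\Spec\Z[u_1,\ldots,u_m]$ be a cell in $X^0$. Let $\{D_i\}$ be a possibly empty family of
invariant divisors on $X$, with simple normal crossings relative to $\Z$. Suppose that each set
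$D_i\cap C$ is empty, or $C$, or a coordinate hyperplane. Then $C^+$ is a cell, and it has
coordinates in which each set $D_i\cap C^+$ is empty, or $C^+$, or a coordinate hyperplane.
\end{lemma}

\begin{proof}
Write $C^+=\Spec R$, where $R$ is graded and smooth over $R_0=\Z[u_1,\ldots,u_m]$. The graded pieces
of $Q=R_+/R_+^2$ are projective over $R_0$, hence free. Let $y_1,\ldots,y_r\in R_+$ be homogeneous
elements whose classes form a basis of $Q$. By induction on the degree, they generate $R$ over
$R_0$. Since $R$ has relative dimension $r$ along $C$, the surjection from the polynomial ring
$R_0[y_1,\ldots,y_r]$ onto $R$ is an isomorphism. It remains to choose the $y_j$ suitably.

The equivariant line bundle $\cO(-D_i)$ restricts on $C^+$ to a graded invertible $R$-module. Its
reduction modulo $R_+$ is free of rank one over $R_0$, and so lies in a single degree $w_i$. By the
graded Nakayama lemma, the module has a generator of degree $w_i$. The image $f_i\in R$ of this
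generator is a homogeneous equation of $D_i\cap C^+$.

If $w_i<0$, then $f_i=0$ and $D_i$ contains $C^+$. If $w_i=0$, then $f_i\in R_0$, so $D_i\cap C^+$ is
the inverse image of $D_i\cap C$ and has the required form. If $w_i>0$, then $D_i$ contains $C$. By
the normal crossings condition, the graded map
$$ \bigoplus_{w_i>0}\cO(-D_i)|_C\longrightarrow\Omega_{X/\Z}|_C $$
is the inclusion of a subbundle. Its image lies in the part of positive degree, which is $Q$, and it
sends the chosen generators to the classes of the $f_i$. These classes are therefore a basis of a
graded direct summand of $Q$. The quotient is projective in each degree, hence free. So the $f_i$
with $w_i>0$ can be taken to be among the $y_j$.
\end{proof}

\subsection{The cells of $T_{d,n}$}

Let $\Gm$ act on $V$ with pairwise distinct weights on the $d$ coordinate axes. The induced action on
$T_{d,n}$ is linear, by \eqref{screens}, and preserves the boundary divisors.

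A \emph{colored tree} is a tree in which each vertex is assigned one of the axes, in such a way that
a vertex and its parent have different colors. For a colored tree $\gamma$ on $[n]$, these axes give
a closed subscheme
$$ F_\gamma=\prod_{v\in\gamma}T_{1,\ch(v)}\ \subset\ \prod_{v\in\gamma}T_{d,\ch(v)}=D_\gamma. $$

\begin{lemma}\label{fixed}
The connected components of the fixed subscheme of $T_{d,n}$ are the $F_\gamma$.
\end{lemma}

\begin{proof}
A geometric point with tree $t$ is a family of configurations $x_v\in TH_{d,\ch(v)}$, $v\in t$. It is
fixed if and only if each $x_v\in\bP(V_{\ch(v)})$ lies in a weight space. This means that the points of
the configuration lie on a line parallel to an axis. Color each $v$ by this axis, which is unique, and
delete every vertex that has the same color as its parent in $t$. By (T2), the result is the unique
colored tree $\gamma$ for which the point lies in $F_\gamma$. Conversely, the points of every
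$F_\gamma$ are fixed. So the connected, reduced, closed subschemes $F_\gamma$ partition the fixed
subscheme, which is reduced by (BB).
\end{proof}

\begin{theorem}\label{cellsT}
For all $d,n\geq1$, the scheme $T_{d,n}$ has a decomposition into adapted cells.
\end{theorem}

\begin{proof}
Fix a colored tree $\gamma$. For this proof, order the children of each $v\in\gamma$ by their
smallest elements. Decompose each factor $T_{1,\ch(v)}$ of $F_\gamma$ by Theorem \ref{cellsM}, applied
to the ordered set $\ch(v)$, and let $C\subset F_\gamma$ be a product of the resulting cells.

Let $D_I$ be a planar divisor of $T_{d,n}$. If $I\in\gamma$, it contains $F_\gamma$. If
$I\notin\gamma$ and $D_I$ meets $F_\gamma$, then $I$ is the union of a proper subset
$J\subset\ch(v)$, with $|J|\geq 2$, for some $v\in\gamma$. A child lying between two members of $J$
has its smallest element in the interval $I$, so it is in $J$. Thus $J$ is an interval of $\ch(v)$,
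and $D_I\cap F_\gamma$ is the inverse image of the planar divisor $D_J$ of $T_{1,\ch(v)}$. It
follows that $C$ is adapted.

By Lemma \ref{attract}, applied to the family of planar divisors, $C^+$ is an adapted cell. By (BB) and
Lemma \ref{fixed}, the $C^+$ decompose $T_{d,n}$ as $\gamma$ and $C$ vary.
\end{proof}

\begin{corollary}
The Fulton--MacPherson space $\bP^d[n]$ has a decomposition into cells over $\Z$, and hence a
geometric torification.
\end{corollary}

\begin{proof}
Let $\Gm$ act on $\bP^d$ with weights $0,1,\ldots,d$. It has $d+1$ fixed points, and pairwise distinct
weights on the tangent space at each. The action lifts to a linear action on $\bP^d[n]$, which is an
iterated blowup of $(\bP^d)^n$ along invariant centers. The fiber over a fixed point
$(x_1,\ldots,x_n)$ is the product of the spaces $T_{d,S_y}$, where $S_y=\{i: x_i=y\}$ is nonempty and
$V$ is the tangent space at $y$; see \cite{FM}, \cite{CGK}. By Lemma \ref{fixed}, the components of the
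fixed subscheme are products of spaces $T_{1,k}$. Now apply Theorem \ref{cellsM}, and Lemma
\ref{attract} with no divisors. Finally, an affine space is the union of its coordinate tori.
\end{proof}

\section{Torifications and operad structure}\label{opSec}

\subsection{The indecomposable locus}

For $n\geq2$, let $U_{d,n}\subset T_{d,n}$ be the complement of the planar divisors. It consists of
the points that are not in the image of a nontrivial composition \eqref{compose}. Unlike the open
stratum $M_{0,n+1}$, this larger open set can always be torified.

\begin{proposition}\label{Utor}
The scheme $U_{d,n}$ has a geometric torification.
\end{proposition}

\begin{proof}
Take the decomposition of Theorem \ref{cellsT}. The intersection of $U_{d,n}$ with an adapted cell is
either empty or the complement of some coordinate hyperplanes. In the second case it is isomorphic to
$\Gm^a\times\A^b$, which is a disjoint union of $2^b$ split tori.
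\end{proof}

\subsection{Operad morphisms}

\begin{theorem}\label{main}
For each $d\geq1$, the spaces $T_{d,n}$, $n\geq1$, have geometric torifications over $\Z$ such that
every composition
$$ T_{d,k}\times T_{d,n_1}\times\cdots\times T_{d,n_k}\longrightarrow T_{d,n_1+\cdots+n_k} $$
maps each torus of the product torification onto a torus of the target by an isomorphism of groups.
In particular, $\{T_{d,n}\}$ is a nonsymmetric operad in $\GT^s$, on which the symmetric groups act by
morphisms of $\GT^o$. For $d=1$, this is the moduli operad $\{\Mbar_{0,n+1}\}$.
\end{theorem}

\begin{proof}
Call a tree on $[n]$ \emph{planar} if all its vertices are intervals. The children of a vertex of a
planar tree $p$ are consecutive intervals, and we order them from left to right. This identifies $D_p$
with $\prod_{v\in p}T_{d,k_v}$. Put
$$ U_p=\prod_{v\in p}U_{d,k_v}\subset D_p. $$
A union of children of $v$ is an interval of $[n]$ exactly when these children form an interval of
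$\ch(v)$. By (T2), a point therefore lies in $U_p$ if and only if $p$ is the set of those vertices of
its tree that are intervals. Hence the $U_p$, with $p$ planar, decompose $T_{d,n}$.

Fix, once and for all, a torification of $U_{d,k}$ for each $k\geq2$, using Proposition \ref{Utor}.
Give each $U_p$ the product torification. This defines a geometric torification of every $T_{d,n}$.

Let $p,p_1,\ldots,p_k$ be planar trees on $[k],[n_1],\ldots,[n_k]$, and let $q$ be the planar tree
obtained by grafting $p_i$ onto the $i$-th leaf of $p$. The vertices of $q$ correspond to those of
$p,p_1,\ldots,p_k$, with the same ordered sets of children. By associativity in (T2), the composition
restricts to the map
$$ U_p\times U_{p_1}\times\cdots\times U_{p_k}\longrightarrow U_q $$
that is the identity on each factor $U_{d,k_v}$. It thus identifies the tori on the two sides as
groups. The last assertions follow, since every isomorphism of varieties is an ordinary morphism.
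\end{proof}

The image of each composition and its complement are both unions of tori. So these images are strongly
complemented in the sense of \cite[Sec.~4.2]{MM}. The proof also shows that the set of all tori is the
free nonsymmetric operad generated by the tori of the $U_{d,k}$.

\begin{example}
The space $U_{1,2}$ is a point, and $U_{1,3}=\Gm$. By Example \ref{M05},
$$ U_{1,4}=\{u_3u_4\neq0\}\sqcup C_{13}\sqcup C_{124}\simeq\Gm^2\sqcup\A^1\sqcup\A^1. $$
The five planar divisors of $\Mbar_{0,5}$ form a pentagon, which contributes five copies of $\Gm$ and
five points. Altogether, $\Mbar_{0,5}$ consists of one torus of dimension two, seven of dimension one,
and seven points.
\end{example}

\begin{remark}
Replacing each torus $\Gm^r$ by its subgroup $\mu_m^r$ of complex $m$-torsion points gives a
nonsymmetric operad in finite sets. The cardinalities of its components are the numbers of
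$\F_{1^m}$-points that are obtained in \cite[Sec.~3]{MM} from the Grothendieck classes.
\end{remark}

\section{Affine torifications and symmetries}\label{obsSec}

In this section we work over $\C$, since a torification over $\Z$ induces one over $\C$. A torification
of an irreducible variety has exactly one dense torus, which is open. We call it the \emph{open torus}.

\subsection{Complete varieties with an affine torification}

The following result is analogous to Deitmar's theorem that integral monoid schemes of finite type
give toric varieties \cite{De}. Here no monoid structure is assumed on the charts, and its place is
taken by completeness.

\begin{proposition}\label{toric}
Let $X$ be a normal complete irreducible variety, and let $T\subset X$ be a dense open subset
isomorphic to a torus. Suppose that $X$ is covered by affine open sets containing $T$. Then the action
of $T$ on itself extends to $X$. In particular, a normal complete irreducible variety with an affine
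torification is toric.
\end{proposition}

\begin{proof}
We use the following consequence of normality. A rational map from a normal variety to an affine
variety is a morphism as soon as it is defined at all points of codimension one.

Let $a:T\times X\dashrightarrow X$ be the rational map given by multiplication on $T\times T$. Let $D$
be a prime divisor contained in $X\smallsetminus T$, and let $X_D$ be the complement in $X$ of the other
irreducible components of $X\smallsetminus T$. The only point of codimension one of $T\times X_D$ outside
$T\times T$ is the generic point $\eta$ of $T\times D$. Since $X$ is complete, $a$ is defined at $\eta$.
Choose an affine open set $W'\supseteq T$ containing $a(\eta)$. Then $a$ sends all points of codimension
one of $T\times X_D$ into $W'$, so it is a morphism on $T\times X_D$.

On $\{1\}\times X_D$ this morphism is the inclusion of $X_D$, because it is so on $\{1\}\times T$.
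Consequently, if $W$ is any open set that meets $D$, then $a^{-1}(W)$ meets the irreducible set
$T\times(D\cap X_D)$. So $a(\eta)\in W$.

Now fix an affine open set $W\supseteq T$, and apply this to all the divisors $D$ that meet $W$. We find
that $a$ is defined at every point of codimension one of $T\times W$ and sends it into $W$. Hence $a$ is
a morphism $T\times W\to W$. As these sets $W$ cover $X$, we obtain a morphism $T\times X\to X$. It is an
action, because it is one on a dense open set.

For the last statement, a nonempty open set that is a union of tori of a torification contains the
generic point, and therefore contains the open torus.
\end{proof}

For example, the Grassmannian ${\rm Gr}(k,n)$ with $2\leq k\leq n-2$ has no affine torification, since a
smooth projective toric variety of Picard number one is a projective space. This confirms the expectation
expressed in \cite{LL}, where it is observed that the Schubert torification of ${\rm Gr}(2,4)$ is not
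compatible with the standard atlas.

\begin{theorem}\label{noaffine}
The space $T_{d,n}$ has an affine torification if and only if $n\leq2$ or $(d,n)=(1,3)$. In particular,
$\Mbar_{0,m}$ has no affine torification for $m\geq5$.
\end{theorem}

\begin{proof}
In the listed cases $T_{d,n}$ is a point, $\bP^{d-1}$ or $\bP^1$, and the torus orbits form an affine
torification. In all other cases $d(n-2)\geq2$. Suppose that there is then an affine torification. By
Proposition \ref{toric}, a torus $T$ of dimension $d(n-1)-1$ acts faithfully on $T_{d,n}$.

By Blanchard's lemma, an action of a connected algebraic group on $X$ descends along any proper morphism
$f:X\to Y$ with $f_*\cO_X=\cO_Y$ \cite[Proposition 4.2.1]{BSU}. So $T$ acts faithfully on
$\bP(V_{[n]})$, and the birational morphism $\beta$ of (T1) is equivariant.

Let $L_i\subset V_{[n]}$ be the image of the $i$-th summand of $V^n$. The morphism $\beta$ maps
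$D_{[n]\smallsetminus\{i\}}$ onto $\bP(L_i)$, which has codimension $d(n-2)\geq2$. Being connected, $T$
preserves each exceptional divisor of $\beta$, and hence each $\bP(L_i)$. Now
$V_{[n]}=L_1\oplus\cdots\oplus L_{n-1}\simeq V^{n-1}$, and $L_n$ is the diagonal in this sum. A linear
automorphism that preserves all the $L_i$ is therefore block diagonal with equal blocks. Thus $T$ embeds
in ${\rm PGL}_d$, and $d(n-1)-1\leq d-1$. This contradicts $n\geq3$.
\end{proof}

\subsection{Permutations, boundary embeddings and forgetful morphisms}

\begin{lemma}\label{many}
Let $n\geq4$, and let $T\subset T_{1,n}$ be a dense open subset isomorphic to a torus. Then the boundary
divisors that meet $T$ have no point in common.
\end{lemma}

\begin{proof}
Let $s$ be the number of these divisors. The Laurent monomials of degree zero in the differences
$x_i-x_j$, $i<j$, are units on $TH_{1,n}$. Modulo constants they form a free abelian group of rank
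$\binom n2-1$. Those that have order zero along the $s$ divisors form a subgroup of rank at least
$\binom n2-1-s$, and they are units on $T$. Since $\cO(T)^*/\C^*$ has rank $n-2$, we obtain
$$ s\geq\binom n2-1-(n-2)=\binom{n-1}2>n-2. $$
By (T1), at most $n-2=\dim T_{1,n}$ boundary divisors pass through any point.
\end{proof}

\begin{theorem}\label{nosym}
Whatever geometric torifications are chosen on the spaces involved, the following statements hold.
\begin{enumerate}
\item For $d\geq1$ and $n\geq3$, some element of $S_n$ acts on $T_{d,n}$ by a morphism that is not strong.
\item For $n\geq4$, some boundary embedding $D_A\hookrightarrow T_{1,n}$ is not strong.
\item For $n\geq4$, the forgetful morphism $\pi:T_{1,n+1}\to T_{1,n}$ is not strong.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T$ be the open torus of $T_{d,n}$, with identity $e$.

(1) A strong automorphism maps $T$ to itself by a homomorphism, so it fixes $e$. If all of $S_n$ acted by
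strong morphisms, then $\beta(e)$ would be an $S_n$-stable line in $V_{[n]}$. But $V_{[n]}$ is a sum of $d$
copies of the standard representation, which is irreducible of dimension $n-1\geq2$.

(2) Suppose that $D_A$ meets $T$ and that its embedding is strong. The generic point of $D_A$ lies in $T$, so
the open torus of $D_A$ maps to $T$ by a homomorphism. Hence $e\in D_A$. By Lemma \ref{many}, this cannot hold
for all the $D_A$ that meet $T$.

(3) Suppose that $\pi$ is strong. Then $\pi^{-1}(T)$ is a disjoint union of tori $T_j$, on which $\pi$
restricts to homomorphisms $\phi_j:T_j\to T$. The images $\phi_j(T_j)$ are closed subtori. For $y\in T$, the
set $\phi_j^{-1}(y)$ is either empty or a coset of $\ker\phi_j$. Let $m_j$ be the number of one-dimensional
components of $\ker\phi_j$. The number of irreducible components of the curve $\pi^{-1}(y)$ is then
$$ \sum_{j\,:\,y\in\phi_j(T_j)}m_j. $$
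This number is constant on the complement of those $\phi_j(T_j)$ that are proper subtori, and its value there
is the generic value $1$. At the points of a boundary divisor it is at least $2$. So, if $D_A$ meets $T$, the
irreducible hypersurface $D_A\cap T$ lies in one of these proper subtori, and hence equals it. Again $e\in D_A$
for every such $A$, in contradiction with Lemma \ref{many}.
\end{proof}

\begin{remark}
Every boundary embedding is a composition \eqref{compose} followed by a permutation, so it is an ordinary
morphism for the torifications of Theorem \ref{main}. We do not know whether parts (2) and (3) of Theorem
\ref{nosym} extend to $d\geq2$. Nor do we decide whether these spaces have regular torifications, in which
the closure of each torus is a union of tori; this condition is also set aside in \cite{MM}.
\end{remark}

\end{document}
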